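\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Hard-disk equation of state: Rigorous bounds on the Mayer-Wood
  loop and proof of the free-volume law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the hard-disk equation of state in the thermodynamic limit by
analytical means. At every density below close packing, including the
melting region, we prove that the virial pressure of $N$ disks in a
periodic box converges to the thermodynamic pressure with an error
$O(N^{-1/4})$. The free energy per disk enclosed by a Mayer-Wood loop
is $O(N^{-1/2})$, and the overshoot of the chemical potential at the
onset of coexistence is $O(N^{-1/3})$. A necessary and sufficient
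finite-size criterion for a first-order transition follows. At high
density, we prove the free-volume law for the infinite system, with no
restriction on defects, and determine the entropy up to
$O(\alpha|\ln\alpha|^8)$, where $\alpha$ is the relative excess area.
The existence of the liquid--hexatic transition itself is not proved.
\end{abstract}

\maketitle

\section{Introduction}

Almost everything known about dense hard disks comes from finite
systems. Alder and Wainwright found a loop in the
isotherm~\cite{Alder_1962}, which Mayer and Wood attributed to
interfaces between coexisting phases~\cite{Mayer_1965}. Bernard and
Krauth identified these phases as a liquid and a
hexatic~\cite{Bernard_2011}. Engel \emph{et al.}\ confirmed the
isotherm with three algorithms, for up to $1024^2$ disks and to a
relative accuracy of $10^{-4}$~\cite{Engel_2013}. Colloid
experiments~\cite{Thorneywork_2017} and the benchmark computations of
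Li \emph{et al.}~\cite{Li_2022} support the same picture.

Rigorous knowledge of the infinite system is much more limited. The
pressure is analytic at low density, in a range that was recently
enlarged~\cite{Goebel_2026}. Translation symmetry is never
broken~\cite{Richthammer_2007}, and near contacts percolate at high
density~\cite{Magazinov_2018}. A phase transition has been proved in
the hyperbolic plane~\cite{Bowen_2026}, but not in the Euclidean one.

Two steps from the finite to the infinite system are usually taken for
granted. The first is that the measured pressure converges, so that
the loop flattens into a plateau. Classical theorems give the limit of
the free energy and the equivalence of
ensembles~\cite{Ruelle_1969,Fisher_1970,Georgii_1995}. The pressure,
however, is a derivative of the free energy. The usual argument for
the convergence of derivatives needs convexity, which is what a loop
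violates. The second step concerns the free-volume law. Salsburg and
Wood derived it by approaching close packing at fixed $N$, where
configuration space becomes a polytope~\cite{Salsburg_1962}.
Expansions and fits at high density start from this
law~\cite{Stillinger_1965,Alder_1968}, although an infinite system at
any fixed density has room for vacancies, dislocations, and grain
boundaries. The rigorous work of Hoover and Fisher is strongest for
parallel cubes and yields only weaker bounds for disks and
spheres~\cite{Hoover_1964,Fisher_1965} (see \cite{Clisby_2006} for a
review). A recent free-volume theory uses simulated coordinates as
input~\cite{Pergamenshchik_2026}.

Here, we justify both steps with quantitative error bounds. The
finite-size results, Eqs.~(\ref{result_P}) and~(\ref{result_mu}), hold
for the ensemble and the box of Ref.~\cite{Engel_2013} at all
densities below close packing. The high-density results,
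Eqs.~(\ref{result_s}) and~(\ref{result_fv}), hold for the infinite
system. To our knowledge, none of the four has been proved before. We
make no assumption on the nature of the phases and use no simulation.

\section{Analytical methods}
\label{methods}

\subsection{System definition}

We place $N$ disks in a periodic square of area $V=L^2$. The disk
diameter and $k_\text{B}T$ are set to one, so that the pressure $P$
equals the quantity $\beta P(2\sigma)^2$ of Ref.~\cite{Engel_2013}. We
write $\rho=1/v=N/V$ and $\eta=\pi\rho/4$. Close packing corresponds
to $v_0=\sqrt3/2$, and $\alpha=v/v_0-1$. With $\theta$ the indicator
of no overlap, the partition function is
$Z_N=\frac1{N!}\int\theta\,\dd^N\vec x$, and
\begin{equation}
  s_N=\frac{\ln Z_N}{N},\quad
  P_N=\frac{\dd s_N}{\dd v},\quad
  \mu_N=\ln\frac{Z_{N-1}}{Z_N}.
\end{equation}
The pressure $P_N$ is the one that simulations obtain from the contact
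value of the pair correlation or from the collision
rate~\cite{Li_2022}.

For a nonperiodic rectangle $\Lambda$, let $Z(n,\Lambda)$ be the
partition function of $n$ disks with centers in $\Lambda$, and let
$\Xi(\Lambda)=\sum_ne^{\mu n}Z(n,\Lambda)$. We use the following
standard facts~\cite{Ruelle_1969}. The entropy per disk has a
shape-independent limit $s(v)$, which is finite and concave for
$v>v_0$. The limit of $|\Lambda|^{-1}\ln\Xi$ is
\begin{equation}
  p(\mu)=\sup_v\,[s(v)+\mu]/v .
  \label{legendre}
\end{equation}
The supremum is attained at $v$ if $\mu$ equals $\mu(\rho)=Pv-s$,
where $P=s'(v)$. Both $P$ and $\mu(\rho)$ are nondecreasing in $\rho$.
Until differentiability is shown below, $s'$ may be read as a
one-sided derivative. Tiling the plane with $\ell_1\times\ell_2$
rectangles, without and with empty corridors of unit width, gives
\begin{equation}
  e^{p\ell_1\ell_2}\le\Xi(\Lambda)\le e^{p(\ell_1+1)(\ell_2+1)} .
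  \label{tiling}
\end{equation}

The letters $C$ and $c$ denote positive constants that may change from
line to line. In Secs.~\ref{methods}, \ref{sec_loop},
and~\ref{sec_mu}, they depend on a closed interval of densities inside
$(0,1/v_0)$, and $N$ is large. The interval is arbitrary, so each
estimate can also be used on a slightly larger one.

\subsection{Free energy in the periodic box}

We first show that
\begin{equation}
  |\ln Z_N-Ns(v)|\le CL .
  \label{free_energy}
\end{equation}
The upper bound follows from
$Z_N\le Z(N,[0,L]^2)\le e^{-\mu N+p(L+1)^2}$ with $\mu=\mu(\rho)$.

The lower bound must also hold for values of $N$ that are atypical in
the grand-canonical ensemble, as they are at coexistence. Let
$\Lambda$ be a square of side $\ell=L-2$, and choose $\mu$ so that the
mean number of disks in $\Lambda$ is $N$. This $\mu$ stays bounded,
because the convex functions $\ell^{-2}\ln\Xi$ converge to $p$, whose
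slopes tend to $0$ and $1/v_0$ as $\mu\to\mp\infty$.

Consider vertical cuts at $0,1,\dots,\lfloor\ell\rfloor,\ell$, and
count the disks on either side of each cut. There are $O(L)$ counts,
each with $O(L^2)$ possible values. Call a configuration typical if
every count takes a value of probability at least $L^{-6}$. Atypical
configurations have probability $O(L^{-3})$, so the mean number of
disks in a typical one is $N+O(1/L)$. Hence there is a typical
configuration with at least $N$ disks and one with at most $N$.

Let $n_1$ be the left count of the first and $n_2$ the right count of
the second. As the cut moves across $\Lambda$, the sum $n=n_1+n_2$
passes from at most $N$ to at least $N$ in steps of size $O(L)$. At
some cut, with parts $\Lambda_1$ and $\Lambda_2$, we thus have
$N\le n\le N+CL$. Dropping the interactions across this cut gives
\begin{equation*}
  L^{-6}\le e^{\mu n_1}Z(n_1,\Lambda_1)\,\Xi(\Lambda_2)/\Xi(\Lambda),
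\end{equation*}
and likewise with $1$ and $2$ exchanged. The two parts fit into the
periodic box with unit corridors around them. By \eq{tiling},
\begin{equation*}
  e^{\mu n}Z_n\ge
  \frac{L^{-12}\,\Xi(\Lambda)^2}{\Xi(\Lambda_1)\Xi(\Lambda_2)}
  \ge e^{pV-CL}.
\end{equation*}
We remove the surplus disks with $Z_{k-1}\ge(k/V)Z_k\ge cZ_k$. Then
$\ln Z_N\ge pV-\mu N-CL$, and \eq{legendre} completes the proof of
\eq{free_energy}.

\subsection{Pressure computation}

\subsubsection{Area available for insertion}

Let $F$ be the area available to the center of an additional disk. Its
mean for $n$ disks is $r_n=(n+1)Z_{n+1}/Z_n$. One insertion lowers $F$
by at most $\pi$, so that
$r_{n+1}r_n\ge\mean{F(F-\pi)}\ge r_n(r_n-\pi)$. This is Ginibre's
inequality $r_{n+1}\ge r_n-\pi$~\cite{Ginibre_1967}.

With $k=\lceil L\rceil$, \eq{free_energy} gives
$Z_N/Z_{N-k}\ge e^{-Ck}$. At least one of $r_{N-k},\dots,r_{N-1}$
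therefore exceeds $cN$. Ginibre's inequality loses at most $\pi k$ on
the way from there to $r_N$, and so
\begin{equation}
  r_N\ge cN .
  \label{insertion}
\end{equation}
Since $\mu_N=\ln(N/r_{N-1})$, we also obtain
$\mu_{N+1}-\mu_N\le C/N$. Summing twice, we find for integers $j$ of
either sign with $|j|\le cN$ that
\begin{equation}
  \ln(Z_{N+j}/Z_N)\ge-j\mu_N-Cj^2/N .
  \label{semiconvex_N}
\end{equation}

\subsubsection{Slope of the isotherm}

We now derive a counterpart of Ginibre's inequality for compression.
Keep $L$ fixed and let the diameter $d$ vary near $1$. Let $S_d$ be
the perimeter of the available region. It consists of the arcs of
radius $d$ around each center that lie in the Voronoi cell of that
center. Thus $S_d$ is continuous in $d$. The ratio $S_d/d$ is
nonincreasing because the cells are convex. We have $F,S\le CN$, and
inserting a disk changes either quantity by at most $C$.

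Put $Q_n=n!Z_n$. Each contact can be produced by adding either of its
two disks last, which gives the known relation~\cite{Speedy_1980}
\begin{equation}
  M_n\equiv-\frac{\partial Q_n}{\partial d}
  =\frac n2\int\theta_dS_d\,\dd^{n-1}\vec x .
  \label{contact}
\end{equation}
The right side is continuous in $d$. With $\Gamma=M_N/Q_N$, scaling
shows that $P_N/\rho=1+\Gamma d/(2N)$, where $\rho=Nd^2/V$.

For $\delta>0$, we have $S_{d+\delta}\le(1+\delta/d)S_d$. We also
write $\theta_{d+\delta}=\theta_d-(\theta_d-\theta_{d+\delta})$. The
bracket selects configurations of $N-1$ disks whose smallest distance
$t$ lies in $[d,d+\delta)$. Decomposing these as in \eq{contact}
yields
\begin{multline*}
  \int(\theta_d-\theta_{d+\delta})S_d\,\dd^{N-1}\vec x\\
  \ge\frac{N-1}2\int_d^{d+\delta}\!\dd t
  \int\theta_tS_t(S_d-C)\,\dd^{N-2}\vec x .
\end{multline*}
Let $\partial^+$ be the upper right derivative at $d=1$, and let
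$\mean\cdot$ be the average for $N-2$ disks. Then
\begin{equation*}
  \partial^+M_N\le M_N-\tfrac14N(N-1)\,Q_{N-2}\mean{S(S-C)} .
\end{equation*}
Integrating over the last disks also gives
\begin{align*}
  Q_N/Q_{N-2}&=\mean{F^2}+O(N),\\
  M_N/Q_{N-2}&=\tfrac12N\,[\mean{FS}+O(N)] .
\end{align*}
By \eq{insertion}, $\mean{F^2}\ge cN^2$. Hence $\Gamma\le CN$, and
$\partial^+\Gamma=\partial^+M_N/Q_N+\Gamma^2$ satisfies
\begin{equation*}
  \partial^+\Gamma\le\frac{N^2}4\,
  \frac{\mean{FS}^2-\mean{F^2}\mean{S^2}}{\mean{F^2}^2}+CN\le CN,
\end{equation*}
by the Cauchy-Schwarz inequality. The continuous function $P_N(\rho)$
thus has an upper right derivative bounded above, so that
\begin{equation}
  P_N(\rho')-P_N(\rho)\le C(\rho'-\rho)\quad\text{for }\rho'>\rho .
  \label{slope}
\end{equation}
A finite isotherm may fall with density, but it cannot rise steeply.

\section{Polytope comparison}

Near close packing we write $v=v_0(1+a)^2$ and $\lambda=\ln(1/a)$.
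From here on, except in Secs.~\ref{sec_loop} and~\ref{sec_mu}, all
constants are absolute and $a$ is small. We compare $s(v)$ with the
volume of the Salsburg-Wood polytope for $n^2$ disks, for any integer
$n$ with
\begin{equation}
  a^{-3}\le n\le a^{-7}.
  \label{range}
\end{equation}

\subsection{Polytope volumes}

Consider the periodic $n\times n$ triangular lattice of unit spacing.
A bond $b$ joins a site $\vec i$ to $\vec i+\vec e_b$. For a
displacement field $\vec u$, let $\nabla_b\vec u$ be its increment
along $b$. Given real offsets $h=(h_b)$, the linearized gaps are
\begin{equation}
  y_b=h_b+\vec e_b\cdot\nabla_b\vec u .
  \label{gaps}
\end{equation}
Let $K_n(h)$ be the volume of the set of fields with
$\vec u_{\vec 0}=0$ and all $y_b\ge0$. Its dimension is $D=2n^2-2$.
The Salsburg-Wood polytope has $h\equiv1$, and we put
\begin{equation}
  \zeta_n=n^{-2}\ln K_n(1).
\end{equation}

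These sets are bounded by virtue of the Korn inequality
\begin{equation}
  \sum_b|\nabla_b\vec u|^2\le24\sum_b(\vec e_b\cdot\nabla_b\vec u)^2 .
  \label{korn}
\end{equation}
To check it, note that a Fourier mode $\vec k$ gives the three bond
directions the weights $4\sin^2(\vec k\cdot\vec e/2)$. Their square
roots obey the triangle inequality, so the two largest weights are
each at least $1/12$ of the sum. For any two directions,
$|\vec e\cdot\vec u|^2+|\vec e'\cdot\vec u|^2\ge|\vec u|^2/2$.

The numbers $\zeta_n$ are bounded,
\begin{equation}
  \ln v_0\le\zeta_n\le2-\ln v_0+C(\ln n)/n .
  \label{zeta_bounds}
\end{equation}
For the lower bound, confine each $\vec u_{\vec i}$ to the hexagon $H$
on which $|\vec e\cdot\vec u|\le1/2$ for all three directions. Its
area is $v_0$. For the upper bound, use the projections of $\vec u$ on
two lattice directions as coordinates, with Jacobian $1/v_0$ per site.
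Along each of the $2n$ closed lattice lines in these directions, the
gaps sum to $n$ and fill a simplex of volume at most $e^n$. The one
remaining coordinate per line is $O(n^3)$ by \eq{korn}.

Lattice translations and rotations leave $K_n$ invariant and act
transitively on the bonds. By the Brunn-Minkowski inequality,
$K_n^{1/D}$ is concave on its support. Averaging over the symmetries
and using homogeneity, we find
\begin{equation}
  K_n(h)\le\bar h^{\,D}K_n(1)
  \label{BM}
\end{equation}
whenever $K_n(h)>0$, where $\bar h$ is the mean offset.

This inequality controls a block with arbitrary boundary values. Take
a rhombus of $m\times m$ sites, with $4\le m\le\sqrt n$. It consists
of an outer ring, where we set $\vec u=0$, and $(m-2)^2$ interior
sites. Inner bonds are those with at least one interior end. We claim
that, for all offsets,
\begin{equation}
  I(h)\equiv\int\!\prod_{b\text{ inner}}\!\vec 1_{y_b\ge0}\,e^{-y_b}
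  \,\dd\vec u\le e^{\kappa m^2+Cm},
  \label{block}
\end{equation}
where $\kappa=\zeta_n+2\ln(2/3)-2$.

The sum of the inner gaps equals the sum $\Sigma$ of the inner
offsets, so the allowed fields have volume $Ie^{\Sigma}$. Assume
$I>0$. Place $q=\lfloor n/m\rfloor^2$ disjoint copies of the rhombus
in the periodic lattice, with the origin on a ring. At most $Cqm$
sites are not interior to a copy. Give the inner bonds of each copy
the offsets $h$ and all other bonds the offset zero. Then add $1$ on
every bond with a noninterior end. The resulting mean offset obeys
$3n^2\bar h\le q\Sigma+Cqm$. All constraints hold if the interiors
carry allowed fields and the other displacements lie in $H$. By
\eq{BM},
\begin{equation*}
  I^q\le e^{Cqm}K_n(1)\,\bar h^{\,D}e^{-3n^2\bar h}
  \le e^{Cqm}K_n(1)\Bigl(\frac2{3e}\Bigr)^{D}.
\end{equation*}
As $n^2/q=m^2+O(m)$ and $\kappa$ is bounded, \eq{block} follows.

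\subsection{Lower bound on the entropy}

Let $\vec u$ be uniformly distributed in the polytope with
$h\equiv1$. Borell's lemma~\cite{Borell_1974} states that a seminorm
$X$ of a uniform point in a convex body exceeds $t\mean X$ with
probability at most $Ce^{-ct}$. Since $y_b\ge0$ and $\mean{y_b}=1$ by
symmetry, it gives $\mean{(\vec e_b\cdot\nabla_b\vec u)^2}\le C$.
Equation~(\ref{korn}) then gives $\mean{|\nabla_b\vec u|^2}\le C$. A
second use of the lemma shows that
$\max_b|\nabla_b\vec u|\le C\ln n\le C\lambda$ on at least half of the
polytope.

For such fields, put
$\vec x_{\vec i}=(1+a')\vec i+a'\vec u_{\vec i}$ with $a'=a-2/n$. Then
$|\nabla_b\vec x|\ge\vec e_b\cdot\nabla_b\vec x=1+a'y_b\ge1$. Because
$a\lambda$ is small, lattice neighbors are closer than $1.1$ and all
other pairs are farther apart than $1.5$. We thus have hard-disk
configurations in a periodic rhombus of side $(1+a')n$.

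We add a uniform translation. An unlabeled configuration determines
the labels up to $6n^2$ choices, so the partition function of the
rhombus is at least $c\,a'^DK_n(1)$. Copies of the rhombus repeated
with period $(1+a')n+2=(1+a)n$ can be filled independently. Therefore
\begin{equation}
  s(v)\ge2\ln a+\zeta_n-Ca^2 .
  \label{lower}
\end{equation}

\subsection{Upper bound on the entropy}

For the upper bound, all configurations must be counted. We cut them
into crystalline patches and let the excess area of the defects pay
for the cuts. The parameters are
\begin{equation}
  f=\frac2{3a},\qquad\epsilon=\lambda^{-3},\qquad R=f\lambda^{-6}.
\end{equation}
Let $A_i$ be the Voronoi area of disk $i$, and give this disk the
weight $\exp[-\sqrt3f(A_i-v_0)]$. The areas sum to $V$, so the
weighted partition function is
\begin{equation}
  W=Z_N\,e^{-\sqrt3fN(v-v_0)}=Z_N\,e^{-N(2+a)} .
  \label{W}
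\end{equation}

A disk is regular if the gaps to its six nearest neighbors sum to at
most $\epsilon$. Otherwise it is a defect. A patch of side $m$ is a
set of $m^2$ regular disks labeled by an $m\times m$ lattice rhombus,
such that bonds correspond to gaps of at most $\epsilon$ and triangles
keep their orientation. Three facts are proved in the appendices.

(i) Every weight is at most $1$, and the weight of a defect is at most
$e^{-cf\epsilon}$ (Appendix~\ref{app_patches}).

(ii) A configuration with $N_\text{d}$ defects contains disjoint
patches with $4\le m\le CR$ such that the disks not interior to a
patch, which we call the skeleton, number
\begin{equation}
  \nu\le CR\lambda\,(V/R^2+N_\text{d})
  \label{skeleton}
\end{equation}
(Appendix~\ref{app_patches}).

(iii) The weight of such a patch is bounded by a function of its own
positions. At any fixed position of the ring, the integral of this
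function over the interior is at most
\begin{equation}
  z^{(m-2)^2}e^{C\lambda m},\qquad
  z=f^{-2}e^{\kappa+C\lambda^4/f}
  \label{patch}
\end{equation}
(Appendix~\ref{app_weight}).

We describe a configuration by its unlabeled skeleton, the rings
within it, and the interior positions labeled by ring and lattice
site. The rings are specified by marking a starting corner on each and
giving each ring disk its successor among its neighbors. This leaves
at most $C^\nu$ choices. The sides of the patches sum to at most
$\nu$. Integration over the skeleton contributes at most
$V^\nu/\nu!\le f^\nu e^{V/f}$.

Fix a constant $C_1$. Since $f\epsilon=R\lambda^3$, (i) and (ii) show
that for small $a$ the disks outside the patches have total weight at
most $\exp(-C_1\lambda\nu+CC_1\lambda^2V/R)$. Using $|\ln z|\le
C\lambda$, we arrive at
\begin{equation*}
  W\le z^N\,e^{V/f+CC_1\lambda^2V/R}
  \sum_{\nu\ge0}e^{(C-C_1)\lambda\nu},
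\end{equation*}
where $C$ does not depend on $C_1$. We choose $C_1=C+1$, so that the
sum is bounded, and let $N\to\infty$. Because
$\lambda^2/R=\lambda^8/f$ and $\kappa-2\ln f+2=\zeta_n+2\ln a$,
\eq{W} gives
\begin{equation}
  s(v)\le2\ln a+\zeta_n+Ca\lambda^8 .
  \label{upper}
\end{equation}

\section{Results and discussion}

\subsection{Equation of state at finite size}
\label{sec_loop}

Uniformly on every closed density interval between zero and close
packing, the periodic system obeys
\begin{equation}
  |P_N-P|\le CN^{-1/4}.
  \label{result_P}
\end{equation}
Indeed, $s_N+Cv^2$ is convex by \eq{slope}, and
$|s_N-s|\le CN^{-1/2}$ by \eq{free_energy}. Hence $s+Cv^2$ is convex,
and the concave function $s$ is differentiable. For small $\delta$ of
either sign,
\begin{align*}
  \delta\,P_N&\le s_N(v+\delta)-s_N(v)+C\delta^2\\
  &\le\delta\,P+CN^{-1/2}+C\delta^2 .
\end{align*}
The choice $\delta=\pm N^{-1/4}$ proves \eq{result_P}.

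As $P$ is monotonic, every Mayer-Wood loop in the interval has height
$O(N^{-1/4})$. In particular, no narrow spike in the isotherm survives
the limit. By \eq{free_energy}, the distance $\Delta f$ between $s_N$
and its concave envelope on the interval is $O(N^{-1/2})$. The scaling
$\Delta f\propto N^{-1/2}$ used to identify the
transition~\cite{Lee_1991,Bernard_2011,Engel_2013} is thus the slowest
decay possible.

Equation~(\ref{result_P}) also gives an exact criterion. Two densities
$\eta_1<\eta_2$ lie on a common coexistence plateau of the infinite
system if and only if
\begin{equation}
  \liminf_{N\to\infty}\,[P_N(\eta_2)-P_N(\eta_1)]\le0 .
\end{equation}
In that case, the average of $P_N$ over the corresponding range of $v$
equals the coexistence pressure up to $O(N^{-1/2})$, again by
\eq{free_energy}. Reference~\cite{Engel_2013} finds the extrema of the
loop near $\eta=0.702$ and $0.714$. If $P_N(0.702)\ge P_N(0.714)$
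holds for infinitely many $N$, then a first-order transition exists,
with no need for a scaling hypothesis on $\Delta f$.

\subsection{Chemical potential at finite size}
\label{sec_mu}

For the chemical potential, a droplet construction gives a better
exponent. For every fixed small $w>0$,
\begin{equation}
  \mu(\rho-w)-\frac C{N^{1/3}}\le\mu_N\le\mu(\rho+w)+\frac C{N^{1/3}},
  \label{result_mu}
\end{equation}
where $C$ now also depends on $w$.

Let $\Lambda\subset\Lambda^+$ be concentric squares of sides
$\ell=N^{1/3}$ and $\ell+2$, and let $j=\lfloor w\ell^2/2\rfloor$. If
$n/\ell^2$ is bounded away from $0$ and $1/v_0$, then
Eqs.~(\ref{tiling}) and~(\ref{free_energy}) give, for every $k$,
\begin{equation}
  Z(n,\Lambda)\ge Z(k,\Lambda^+)\,e^{-(n-k)\mu(n/\ell^2)-C\ell}.
  \label{replace}
\end{equation}
With $N-j$ disks in the periodic box, the mean number in $\Lambda^+$
is $\rho\ell^2+O(\ell)$. By Markov's inequality, some value $k$ that
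exceeds this mean by at most $1$ has probability at least
$c\ell^{-4}$. We keep the disks outside $\Lambda^+$ and replace those
inside by $n=k+j$ disks in $\Lambda$. As
$w/3\le n/\ell^2\le\rho+w$, \eq{replace} yields
\begin{equation*}
  \ln(Z_N/Z_{N-j})\ge-j\mu(\rho+w)-C\ell .
\end{equation*}
Comparison with \eq{semiconvex_N} gives
$\mu_N-\mu(\rho+w)\le C(j/N+\ell/j)$, which is the upper bound.

For the lower bound, we start from $N+j$ disks, choose $k$ at most $1$
below the mean, and put $n=k-j$. The packing bound
$k\le(\ell+3)^2/v_0$ ensures $\rho-w\le n/\ell^2\le1/v_0-w/3$. Hence
$\ln(Z_N/Z_{N+j})\ge j\mu(\rho-w)-C\ell$, and \eq{semiconvex_N}
applies as before.

The function $\mu(\rho)$ is constant on a coexistence interval. At and
near the dilute end of such an interval, $\mu_N$ can therefore exceed
its coexistence value by at most $CN^{-1/3}$. The same bound holds for
the undershoot at the dense end. This is the exponent that droplet
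theory predicts in two dimensions~\cite{Biskup_2002,Binder_2003},
obtained here as an upper bound without assuming a line tension.

\subsection{Equation of state at high density}

The limit $\zeta=\lim_{n\to\infty}\zeta_n$ exists. As $\alpha\to0$,
the entropy and the pressure of the infinite system are
\begin{align}
  s&=2\ln(\alpha/2)+\zeta+O(\alpha|\ln\alpha|^8),
  \label{result_s}\\
  P&=\frac4{\sqrt3\,\alpha}
  \left[1+O(\alpha^{1/2}|\ln\alpha|^4)\right].
  \label{result_fv}
\end{align}

To see this, combine Eqs.~(\ref{lower}) and~(\ref{upper}). Every
$\zeta_n$ in the range~(\ref{range}) lies within $Ca\lambda^8$ of
$s-2\ln a$. The ranges belonging to $a,a^2,a^4,\dots$ overlap and
cover all larger $n$, and their errors sum to $O(a\lambda^8)$. Hence
$\zeta_n$ converges, and \eq{result_s} follows from $\alpha=2a+a^2$.
By concavity, $v_0P=\dd s/\dd\alpha$ lies between the difference
quotients of $s$ from $\alpha$ to $\alpha(1\pm\delta)$. Both equal
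$(2/\alpha)[1+O(\delta+\alpha|\ln\alpha|^8/\delta)]$. Taking
$\delta=\alpha^{1/2}|\ln\alpha|^4$ proves \eq{result_fv}.

Equation~(\ref{result_fv}) is the free-volume law
$P/\rho\simeq2/\alpha$. The thermodynamic limit and the close-packing
limit can thus be interchanged, both for the leading term of the
pressure and for the additive constant in the entropy. Vacancies,
dislocations, and grain boundaries affect neither. Formal expansions
predict that the next term in $s$ is of order
$\alpha$~\cite{Stillinger_1965}, so we expect the error in
\eq{result_s} to be optimal up to the logarithms. A further
consequence of \eq{result_fv} is that any coexistence interval near
close packing has width $O(\alpha^{3/2}|\ln\alpha|^4)$, a vanishing
fraction of its distance from close packing.

\section{Conclusion}

We proved that the pressure measured in periodic hard-disk systems
converges at an algebraic rate at all densities below close packing,
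and we bounded the height and the area of the Mayer-Wood loop. At high
density, we obtained the leading term of the equation of state of the
infinite system and identified its entropy constant with a polytope
volume.

We did not prove that the loop persists for arbitrarily large $N$. The
first-order transition and the hexatic phase therefore still rest on
simulation and experiment. In addition, the constants in
Eqs.~(\ref{result_P}) and~(\ref{result_mu}) involve the inverse
insertion probability, which is very large at melting. Our bounds
establish the limit that the data of Refs.~\cite{Engel_2013,Li_2022}
approach, but they do not add digits to those data.

\appendix

\section{Decomposition into patches}
\label{app_patches}

We use the theorem of Fejes T\'oth~\cite{FejesToth_1953}: every
Voronoi cell of a packing has area at least $v_0$, with equality only
for the regular hexagon circumscribed about the disk. The excess area
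also serves as a measure of defects in Ref.~\cite{Magazinov_2018}.

Let $g_1,\dots,g_6$ be the gaps from a disk to its six nearest
neighbors, in cyclic order, and let $G$ be their sum. Suppose that $G$
is small. The angles $\phi_j$ between successive neighbors are at
least $\pi/3-CG$ and sum to $2\pi$, so each is $\pi/3+O(G)$. Any other
center is at distance at least $\sqrt3-CG$ and does not affect the
cell. The cell is thus a hexagon with sides at distances
$l_j=(1+g_j)/2$, and its area is
\begin{align}
  A&=\sum_j\Bigl[l_jl_{j+1}\tan\frac{\phi_j}2
  -\frac{(l_j-l_{j+1})^2}2\cot\phi_j\Bigr]\nonumber\\
  &=v_0+\frac G{2\sqrt3}+O(G^2).
  \label{voronoi}
\end{align}
The terms linear in the angles cancel. Hence $A-v_0\ge G/4$ for $G$
below an absolute constant $G_0$. For $G\ge G_0$ we have $A-v_0\ge c$.
Otherwise, a sequence of packings would converge locally to one with a
cell of area at most $v_0$ around a disk with fewer than six contacts.
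This proves (i).

For (ii), take $L\gg R$ and divide the box into equal squares of side
between $R$ and $2R$. Cut each square vertically through every defect
that it contains. This produces at most $V/R^2+N_\text{d}$ rectangles
without defects in their interiors. It suffices to show that each
contributes at most $CR\lambda$ disks to the skeleton.

Let $\Omega$ be the set of points of a rectangle at distance more than
$5$ from its boundary. The rest of the rectangle holds $O(R)$ centers,
so we may assume that $\Omega$ contains one. Join centers closer than
$1.1$. These edges cannot cross, since a convex quadrilateral with
sides at least $1$ has a diagonal of length at least $\sqrt2$. Each
regular center is surrounded by six nearly equilateral triangles. The
part of $\Omega$ covered by such triangles is therefore both open and
closed in $\Omega$, and equals $\Omega$.

The six triangles around a center map piecewise affinely, and with
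their orientation, onto those around a lattice site. The map is unique
up to a lattice translation and rotation. As $\Omega$ is simply
connected, these maps continue to a single map $\Phi$ from $\Omega$ to
the lattice plane. It need not be injective, but it is a local
homeomorphism that changes lengths by less than a factor of $2$. If
$\vec x$ is farther than $2r$ from the boundary of $\Omega$, then all
segments of length $r$ starting at $\Phi(\vec x)$ lift to paths in
$\Omega$ starting at $\vec x$. They define a continuous inverse of
$\Phi$ on the ball of radius $r$.

For $m=1,2,4,\dots$, divide the lattice into the nested dyadic blocks
of $m\times m$ sites. A continuous inverse of $\Phi$ on the rhombus
spanned by a block defines a patch. Every center in $\Omega$ is such a
patch with $m=1$. Two such patches that share a disk are nested,
because their blocks are nested and lifts that agree at one point
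agree on the smaller rhombus. The maximal patches therefore partition
the centers in $\Omega$. Counting disks shows that $m\le CR$.

Every disk of a maximal patch of side $m$ lies within $8m$ of the
boundary of $\Omega$. Otherwise the parent block, of diameter less
than $4m$, would lift. There are at most $CRm$ such disks, and hence
at most $CR/m$ maximal patches of side $m$. Their rings contain at
most $CR$ disks, and the same bound holds for all disks in maximal
patches with $m\le2$. We keep the patches with $m\ge4$ and sum over
the $O(\lambda)$ values of $m$. This proves \eq{skeleton}.

\section{Weight of a patch}
\label{app_weight}

Let $g_b\le\epsilon$ be the gap on bond $b$ of a patch, and put
$\gamma_b=fg_b$. By \eq{voronoi}, each regular disk satisfies
$\sqrt3(A-v_0)\ge\frac12\sum_j(g_j-Cg_j^2)$. All terms are
nonnegative, so those for bonds leaving the patch can be dropped. The
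weight of the patch is thus at most $e^{-E}$, with
\begin{equation}
  E=\sum_b(\gamma_b-C\gamma_b^2/f).
\end{equation}

To linearize the gaps, we use the rigidity theorem of Friesecke,
James, and M\"uller~\cite{Friesecke_2002}, which was applied to
particle systems with a prescribed lattice structure in
Refs.~\cite{Heydenreich_2014,Gaal_2014}. It states that for every map
$\vec x\in W^{1,2}(T;\mathbb R^2)$ on a bounded Lipschitz domain $T$,
there is a rotation $\mathsf R$ with
\begin{equation*}
  \int_T|\nabla\vec x-\mathsf R|^2
  \le C_T\int_T\operatorname{dist}^2(\nabla\vec x,SO(2)).
\end{equation*}
The constant is unchanged by translations and dilations of $T$. We
take for $\vec x$ the piecewise affine interpolation of the disk
positions. On each triangle, the distance on the right is at most $C$
times the largest of the three gaps.

For each bond, fix nested lattice rhombi
$T_0(b)\subset\dots\subset T_J(b)$ with edge lengths $\min(2^j,m-1)$.
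The first contains $b$, the last is the whole patch, and
$J\le C\lambda$. Let $[\,\cdot\,]_{j,b}$ be the average over the bonds
of $T_j(b)$. Comparing both rotations with $\nabla\vec x$ on the
smaller rhombus shows that those of $T_{j-1}(b)$ and $T_j(b)$ differ
by at most $C[g^2]_{j,b}^{1/2}$. Let $\mathsf R$ be the rotation of
the whole patch, rounded to one of $\lceil f\rceil$ equally spaced
angles. By the Cauchy-Schwarz inequality,
\begin{equation}
  \xi_b^2\equiv|\nabla_b\vec x-\mathsf R\vec e_b|^2
  \le C\lambda\sum_j[g^2]_{j,b}+Cf^{-2}.
  \label{chain}
\end{equation}

We record the unusually large gaps as integers. Put
$k_b=\lfloor\gamma_b\rfloor$ if $\gamma_b\ge4\lambda$, and $k_b=0$
otherwise. Then $k_b\le\gamma_b\le k_b+4\lambda$, and \eq{chain} gives
\begin{equation}
  \frac f2\xi_b^2\le t_b\equiv
  \frac{C\lambda}f\sum_j[k^2+\lambda^2]_{j,b}.
\end{equation}
The numbers $t_b$ depend on the configuration only through $k$. A bond
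lies in $T_j(b)$ for at most $C4^j$ bonds $b$, and $k_b\le\epsilon f$.
Consequently,
\begin{equation}
  \sum_b\Bigl(t_b+\frac{\gamma_b^2}f\Bigr)
  \le C\lambda^2\epsilon\sum_bk_b+\frac{C\lambda^4m^2}f .
  \label{errors}
\end{equation}

Expanding $\xi_b^2$ shows that
\begin{equation*}
  \mathsf R\vec e_b\cdot\nabla_b\vec x-1=g_b+(g_b^2-\xi_b^2)/2,
\end{equation*}
which lies between $g_b-\xi_b^2/2$ and $g_b$. The variables
\begin{equation}
  y_b=f(\mathsf R\vec e_b\cdot\nabla_b\vec x-1)+t_b-k_b
\end{equation}
therefore satisfy $0\le y_b\le\gamma_b+t_b-k_b$. As
$\lambda^2\epsilon=1/\lambda$ is small, \eq{errors} implies
\begin{equation}
  E\ge\sum_{b\text{ inner}}y_b+\frac12\sum_bk_b-\frac{C\lambda^4m^2}f .
\end{equation}

Now fix the ring, $\mathsf R$, and $k$. Substitute
$\vec u=f\mathsf R^{-1}\vec x$ on the interior sites, with Jacobian
$f^{-2}$ per site. The $y_b$ take the form of \eq{gaps}, with fixed
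offsets that absorb the ring positions. Since $m\le CR\le\sqrt n$,
\eq{block} bounds the integral, whatever these offsets are. The sum of
$e^{-\sum k_b/2}$ over all $k$ is at most $(1+Ca^2)^{3m^2}$, and there
are $\lceil f\rceil$ rotations. The integral of $e^{-E}$ over the
interior is thus at most
\begin{equation*}
  \lceil f\rceil\,f^{-2(m-2)^2}
  \exp\bigl(\kappa m^2+Cm+C\lambda^4m^2/f\bigr),
\end{equation*}
which proves \eq{patch}.

\end{document}
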